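\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{assmp}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{A short proof of the hydrodynamic limit for degree-preserving conservative processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Franceschini, Gon\c{c}alves, Hayashi and Sasada states that the heat equation is the hydrodynamic limit of a class of conservative systems whose generators preserve the polynomials of degree at most two. We give a short, self-contained proof under the same hypotheses. We project the law of the process onto these polynomials and observe that the $L^2$ norm of the projection, taken in equilibrium, cannot increase. The Cauchy--Schwarz inequality then gives a crude second-moment bound, which is enough to follow each Fourier mode of the empirical measure. The proof needs no correlation equations, random walk estimates, classification of invariant measures or tightness argument. It gives convergence uniformly in time in $H^{-m}$ for every $m>3/2$, and it extends to any dimension.
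\end{abstract}

\section{Introduction}

A hydrodynamic limit describes how a conserved quantity of a large random system comes to obey a deterministic partial differential equation. If the microscopic drift is linear, the equation can be read off from the generator, and the task is to show that the noise disappears. When the state variables are unbounded, this calls for moment estimates away from equilibrium.
\medskip

This note concerns the \emph{degree-preserving processes} of Franceschini, Gon\c{c}alves, Hayashi and Sasada~\cite{FGHS}. These are symmetric nearest-neighbor dynamics of real variables $\eta_x$ on the discrete torus with $N$ sites. They conserve $\sum_x\eta_x$, they have product invariant measures, and their generators map the space $\cP_2$ of polynomials of degree at most two into itself. Examples are the partial exclusion and inclusion processes, independent walkers, and the Kipnis--Marchioro--Presutti and harmonic models. Two general theorems are given in~\cite{FGHS}. One classifies the invariant measures, by a brief reduction to a result of Morris~\cite{Morris}. The other is the hydrodynamic limit \cite[Theorem~2.9]{FGHS}, which occupies Sections 4 and 5 of that paper. It is the latter theorem that we prove here.
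\medskip

Particular models in the class have been treated by other means. Attractiveness is used in~\cite{FGHSattr}, and duality is used for the open inclusion process in~\cite{FGS}. More recently, Redig and Wagenaar \cite[Section~5]{RW} have treated the Brownian energy process on $\mathbb Z$, assuming a second-moment bound at every site. The only argument we know of for the whole class is that of~\cite{FGHS}, which aims at a bound of order $N$ for the mean of $\sum_x\eta_x(t)^2$. There, the two-point correlation function is corrected on the diagonal with the help of the classification, its evolution is represented by a random walk, and the local time of the walk is estimated. Tightness, absolute continuity of limit points and uniqueness of weak solutions then complete the usual scheme~\cite{KL}.
\medskip

Our starting point is that any bound $o(N^2)$ makes the noise vanish, and that such a bound can be obtained without computing correlations. Fix a product invariant measure $\nu$, and let $g_t\in\cP_2$ be the polynomial for which the signed measure $g_t\,d\nu$ has the same moments up to order two as $\eta(t)$. Since the generator $L$ preserves $\cP_2$,
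\[
\frac{d}{dt}\|g_t\|_{L^2(\nu)}^2=2E_\nu[g_t\,Lg_t]\le0 .
\]
The norm of $g_0$ is $O(N)$, and under $\nu$ the standard deviation of $\sum_x\eta_x^2$ is $O(N^{1/2})$. By the Cauchy--Schwarz inequality, the mean of $\sum_x\eta_x(t)^2$ is therefore $O(N^{3/2})$ at all times. Each Fourier coefficient of the empirical measure then solves a scalar linear equation with vanishing noise, and the theorem follows.
\medskip

The ingredients have precedents. The norm of $g_t$ plays the part of the relative entropy in the method of Guo, Papanicolaou and Varadhan~\cite{GPV}, although it is finite even for initial laws singular with respect to $\nu$. In statistics, a projection such as $g_t$ is known as a low-degree likelihood ratio; see~\cite{KWB}, and~\cite{Kunisky} for the families of Morris. Orthogonal polynomials of the invariant measure serve as duality functions in~\cite{FG} and are applied to fluctuation fields in~\cite{ACR}. Deriving a hydrodynamic limit by solving the linear microscopic equation is an idea used by Nagy~\cite{Nagy} and Faggionato~\cite{Faggionato} for exclusion processes. Our contribution is to obtain the moment bound from the monotonicity of $\|g_t\|_{L^2(\nu)}$. This bound is weaker by a factor $N^{1/2}$ than the one stated in \cite[Lemma~4.5]{FGHS}. The loss is harmless for the law of large numbers, but it would matter in a study of fluctuations.

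\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the hypotheses and the statement, Theorem~\ref{thm:main}. The moment bound is established in Section~\ref{sec:moment}, and the theorem is deduced from it in Section~\ref{sec:proof}. Appendix~\ref{sec:appendix} checks two routine points about unbounded observables.

\section{Models and results}\label{sec:results}

\subsection{General setting}

We adopt the framework of \cite[Section~2.1]{FGHS}. Write $\T=\mathbb R/\mathbb Z$ and $\T_N=\mathbb Z/N\mathbb Z$, with $N\ge3$. Given a locally compact set $S\subset\mathbb R$, consider a Feller process $(\eta(t))_{t\ge0}$ on $\mathscr X_N=S^{\T_N}$, with c\`adl\`ag paths and generator
\[
L=\sum_{x\in\T_N}L_{x,x+1}.
\]
Here $L_{x,x+1}$ is the translate by $x$ of a linear operator $L_{0,1}$, and the interaction does not depend on $N$. When the initial law is $\mu_N$, we write $\mathbb P_N$ and $\E_N$ for probability and expectation.

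\begin{assmp}[Basic assumptions]\label{ass:basic}
The following hold for all functions in the domain of the operators.
\begin{itemize}
\item[\textnormal{(A1)}] $L_{0,1}1=0$.
\item[\textnormal{(A2)}] $L_{0,1}(FG)=F\,L_{0,1}G$ whenever $F$ depends only on $\eta_0+\eta_1$ and $(\eta_y)_{y\ne0,1}$.
\item[\textnormal{(A3)}] $L_{0,1}$ commutes with the exchange of $\eta_0$ and $\eta_1$.
\item[\textnormal{(A4)}] For some non-Dirac probability measure $\mu^0$ on $S$, the interval $I$ on which $Z_\lambda=\int e^{\lambda s}\mu^0(ds)$ is finite has non-empty interior, and the product measures $\overline\nu_\lambda$ with marginal $Z_\lambda^{-1}e^{\lambda s}\mu^0(ds)$, $\lambda\in I$, are invariant.
\item[\textnormal{(A5)}] $E_{\overline\nu_\lambda}[F\,LF]\le0$.
\end{itemize}
\end{assmp}

Denote by $\cP_k$ the space of polynomial functions on $\mathscr X_N$ of degree at most $k$, and set
\[
M_f(t)=f(\eta(t))-f(\eta(0))-\int_0^tLf(\eta(s))\,ds,
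\qquad \Gamma f=L(f^2)-2f\,Lf .
\]

\begin{assmp}[Degree-preserving property]\label{ass:degree}
The operator $L_{0,1}$ acts on $\cP_2$, and:
\begin{itemize}
\item[\textnormal{(A6.1)}] $L_{0,1}\eta_0=\mathsf p\eta_0+\mathsf q\eta_1+\mathsf r\not\equiv0$ for some constants $\mathsf p,\mathsf q,\mathsf r$. For $f\in\cP_1$, both $M_f(t)$ and $M_f(t)^2-\int_0^t\Gamma f(\eta(s))\,ds$ are martingales.
\item[\textnormal{(A6.2)}] $L_{0,1}(\eta_0\eta_1)$ is a non-zero polynomial in $\eta_0,\eta_1$ of degree at most two. For $f\in\cP_2$, $M_f(t)$ is a martingale.
\end{itemize}
\end{assmp}

We make explicit two conventions of~\cite{FGHS}. First, Assumption~\ref{ass:basic} is applied also to the polynomials on which the operators act, as in the proofs of Lemmas 2.4 and 4.2 there. For (A5) this is in fact a consequence of invariance; see Appendix~\ref{sec:appendix}. Second, $S$ is identified with the support of $\mu^0$. We use this only as it is used in the proof of Lemma 4.4 there: if $\mu^0$ is carried by two points, then $S$ consists of these two points.

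From now on we fix $\lambda$ in the interior of $I$ and put $\nu=\overline\nu_\lambda$. Its marginal has positive variance and finite moments of all orders. The diffusion coefficient is defined by the next lemma, which is \cite[Lemma~2.4]{FGHS}.

\begin{lemma}\label{lem:gradient}
There is $D>0$ such that $L_{0,1}\eta_0=D(\eta_1-\eta_0)$, and
\begin{equation}\label{eq:laplace}
L\eta_x=D(\eta_{x+1}+\eta_{x-1}-2\eta_x).
\end{equation}
\end{lemma}

\begin{proof}
By (A1) and (A2), $L_{0,1}$ annihilates $\eta_0+\eta_1$ and every $\eta_y$ with $y\neq0,1$. So (A3) and (A6.1) give $L_{0,1}\eta_0=\frac12L_{0,1}(\eta_0-\eta_1)=D(\eta_1-\eta_0)$ with $D=(\mathsf q-\mathsf p)/2\ne0$, and \eqref{eq:laplace} follows. By (A5), $0\ge E_\nu[\eta_0\,L\eta_0]=-2D\operatorname{Var}_\nu(\eta_0)$, whence $D>0$.
\end{proof}

\subsection{Hydrodynamics}

Fix $T>0$. The empirical measure on the diffusive time scale is the signed measure
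\[
\pi^N_t=\frac1N\sum_{x\in\T_N}\eta_x(N^2t)\,\delta_{x/N}.
\]
We write $\langle\pi,G\rangle=\int_\T G\,d\pi$ and identify a function $\rho$ with the measure $\rho(u)\,du$. Let $(h_z)_{z\in\mathbb Z}$ be the real Fourier basis of $L^2(\T)$: $h_0=1$, $h_z(u)=\sqrt2\cos(2\pi zu)$ for $z>0$, and $h_z(u)=\sqrt2\sin(2\pi zu)$ for $z<0$. The norm of $H^{-m}(\T)$ is given by
\[
\|\pi\|_{-m}^2=\sum_{z\in\mathbb Z}\gamma_z^{-m}\langle\pi,h_z\rangle^2,
\qquad \gamma_z=1+4\pi^2z^2 .
\]

\begin{defin}
The initial laws $(\mu_N)$ are associated to $\rho_0\in L^2(\T)$ if $\langle\pi^N_0,G\rangle\to\langle\rho_0,G\rangle$ in probability for each $G\in C(\T)$.
\end{defin}

\begin{defin}
A weak solution of $\partial_t\rho=D\Delta\rho$ with initial datum $\rho_0\in L^2(\T)$ is a function $\rho\in L^2([0,T]\times\T)$ such that, for all $t\in[0,T]$ and $H\in C^{1,2}([0,T]\times\T)$,
\[
\langle\rho_t,H_t\rangle=\langle\rho_0,H_0\rangle+\int_0^t\langle\rho_s,(\partial_s+D\Delta)H_s\rangle\,ds .
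\]
\end{defin}

Let $\omega_z=4\pi^2Dz^2$. The choice $H_s=e^{\omega_zs}h_z$ shows that a weak solution must satisfy
\begin{equation}\label{eq:heat}
\langle\rho_t,h_z\rangle=e^{-\omega_zt}\langle\rho_0,h_z\rangle,\qquad z\in\mathbb Z .
\end{equation}
Conversely, the Fourier series with these coefficients converges in $L^2(\T)$, uniformly in $t$, and its partial sums are classical solutions. Thus \eqref{eq:heat} defines the unique weak solution.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:basic} and~\ref{ass:degree} hold. Suppose that $(\mu_N)$ is associated to $\rho_0\in L^2(\T)$ and that
\begin{equation}\label{eq:initial}
\sup_N E_{\mu_N}\Big[\frac1N\sum_{x\in\T_N}\eta_x^2\Big]<\infty .
\end{equation}
Let $\rho$ be the weak solution of $\partial_t\rho=D\Delta\rho$ with initial datum $\rho_0$. Then, for all $m>3/2$ and $\delta>0$,
\begin{equation}\label{eq:sobolev}
\lim_{N\to\infty}\mathbb P_N\Big(\sup_{0\le t\le T}\|\pi^N_t-\rho_t\|_{-m}>\delta\Big)=0 .
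\end{equation}
In particular, for all $t\in[0,T]$, $G\in C^2(\T)$ and $\delta>0$,
\begin{equation}\label{eq:test}
\lim_{N\to\infty}\mathbb P_N\big(|\langle\pi^N_t,G\rangle-\langle\rho_t,G\rangle|>\delta\big)=0 .
\end{equation}
\end{thm}

Assertion \eqref{eq:test} is \cite[Theorem~2.9]{FGHS}, where it is phrased in terms of the law of $\pi^N$ on $D([0,T],H^{-m}(\T))$ with $m>5/2$. By \eqref{eq:sobolev}, these laws also converge weakly to the Dirac mass at $\rho$.

The hypotheses of the theorem are in force below. The letter $C$ denotes constants that may change from line to line but do not depend on $N$, $t$ or $z$.

\section{Projected density and second-moment bound}\label{sec:moment}

\subsection{Dynkin's martingales}

We need two algebraic facts, one on the drift in $M_f$ and one on its quadratic variation. The second is a form of \cite[Lemmas 4.2 and 4.3]{FGHS}.

\begin{lemma}\label{lem:algebra}
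We have $L\cP_2\subset\cP_2$. Moreover, there is a constant $C$ such that every linear function $f=\sum_xc_x\eta_x$ satisfies
\begin{equation}\label{eq:gamma}
|\Gamma f|\le C\sum_{x\in\T_N}(c_x-c_{x+1})^2(1+\eta_x^2+\eta_{x+1}^2).
\end{equation}
\end{lemma}

\begin{proof}
By (A2), (A6.1) and (A6.2),
\[
L_{0,1}(\eta_0^2)=(\eta_0+\eta_1)L_{0,1}\eta_0-L_{0,1}(\eta_0\eta_1)
\]
is a polynomial in $\eta_0,\eta_1$ of degree at most two. Any $f\in\cP_2$ can be written as $F_2+F_1\eta_0+F_0\eta_0^2$, where $F_j$ is a polynomial of degree at most $j$ in $\eta_0+\eta_1$ and $(\eta_y)_{y\ne0,1}$. By (A1) and (A2),
\[
L_{0,1}f=F_1L_{0,1}\eta_0+F_0L_{0,1}(\eta_0^2)\in\cP_2 .
\]
If $f=\sum_xc_x\eta_x$, then $f=F+(c_0-c_1)\eta_0$ with $F$ as in (A2), and therefore
\[
L_{0,1}(f^2)-2fL_{0,1}f=(c_0-c_1)^2\big[L_{0,1}(\eta_0^2)-2\eta_0L_{0,1}\eta_0\big].
\]
The bracket is a fixed polynomial in $\eta_0,\eta_1$ of degree at most two. Summing over the bonds proves both claims.
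\end{proof}

Since $\cP_2$ is finite-dimensional and preserved by $L$, taking expectations in $M_f$ gives Kolmogorov's equation
\begin{equation}\label{eq:forward}
\frac{d}{dt}\E_N[f(\eta(t))]=\E_N[Lf(\eta(t))],\qquad f\in\cP_2 .
\end{equation}
The integrability involved is checked in Appendix~\ref{sec:appendix}.

\subsection{Main estimate}

\begin{lemma}\label{lem:moment}
For all $N$ and all $t\ge0$,
\[
\E_N\Big[\sum_{x\in\T_N}\eta_x(t)^2\Big]\le CN^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $1,p_1,p_2$ be the orthonormal polynomials of degrees $0,1,2$ for the marginal of $\nu$. (If $S$ has only two points, then $s^2$ is affine on $S$, and $p_2$ is to be omitted throughout.) Because $\nu$ is a product measure, the functions
\[
1,\qquad p_1(\eta_x),\qquad p_2(\eta_x),\qquad p_1(\eta_x)p_1(\eta_y),
\]
indexed by sites $x$ and by unordered pairs $\{x,y\}$ of distinct sites, form a basis $\cB$ of $\cP_2$ that is orthonormal in $L^2(\nu)$. Define
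\[
g_t=\sum_{b\in\cB}\E_N[b(\eta(t))]\,b\ \in\cP_2 .
\]
Then
\begin{equation}\label{eq:density}
\E_N[f(\eta(t))]=E_\nu[g_tf]\qquad\text{for all }f\in\cP_2,
\end{equation}
since both sides are linear in $f$ and they agree on $\cB$.

We first show that the norm of $g_t$ does not increase. Apply \eqref{eq:forward} to each $b\in\cB$, then \eqref{eq:density} to $f=Lg_t\in\cP_2$, and finally (A5):
\begin{align*}
\frac12\frac{d}{dt}\|g_t\|_{L^2(\nu)}^2
&=\sum_{b\in\cB}\E_N[b(\eta(t))]\,\E_N[Lb(\eta(t))]\\
&=\E_N[(Lg_t)(\eta(t))]=E_\nu[g_t\,Lg_t]\le0 .
\end{align*}

Next we bound the norm at time zero. Put $A=\sum_xp_1(\eta_x)^2$ and $B=\sum_x|p_2(\eta_x)|$, both of which are at most $C\sum_x(1+\eta_x^2)$. At every configuration,
\[
\sum_{b\in\cB}b^2\le1+A+B^2+A^2\le(1+A+B)^2 .
\]
Jensen's inequality for the Euclidean norm and \eqref{eq:initial} now give
\[
\|g_t\|_{L^2(\nu)}\le\|g_0\|_{L^2(\nu)}
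=\Big(\sum_{b\in\cB}E_{\mu_N}[b]^2\Big)^{1/2}
\le E_{\mu_N}[1+A+B]\le CN .
\]

Finally, let $V=\sum_x\eta_x^2$. Under $\nu$ this is a sum of $N$ independent, identically distributed variables, so its mean and variance are at most $CN$. By \eqref{eq:density} and the Cauchy--Schwarz inequality,
\[
\E_N[V(\eta(t))]=E_\nu[V]+E_\nu\big[g_t\,(V-E_\nu[V])\big]\le CN+CN\cdot N^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Estimate of the martingale term}

Fix $z\in\mathbb Z$ and let $f(\eta)=N^{-1}\sum_xh_z(x/N)\eta_x$. Set
\[
X_t=f(\eta(N^2t))=\langle\pi^N_t,h_z\rangle,\qquad M_t=M_f(N^2t).
\]
Neighboring coefficients of $f$ differ by at most $N^{-2}\|h_z'\|_\infty$, and $\|h_z'\|_\infty^2\le2\gamma_z$. Hence Doob's inequality, (A6.1), \eqref{eq:gamma} and Lemma~\ref{lem:moment} yield
\begin{equation}\label{eq:noise}
\begin{aligned}
\E_N\Big[\sup_{t\le T}M_t^2\Big]
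&\le4\int_0^{N^2T}\E_N[\Gamma f(\eta(s))]\,ds\\
&\le C\,N^2\cdot\gamma_zN^{-4}\cdot N^{3/2}=C\gamma_zN^{-1/2}.
\end{aligned}
\end{equation}

\subsection{Convergence of each Fourier mode}

By \eqref{eq:laplace} and summation by parts, $N^2Lf=-\omega^N_zf$, where $\omega^N_z=4DN^2\sin^2(\pi z/N)$. Thus $X_t=X_0-\omega^N_z\int_0^tX_s\,ds+M_t$. Solving this linear equation path by path, we find
\[
X_t=e^{-\omega^N_zt}X_0+M_t-\int_0^t\omega^N_ze^{-\omega^N_z(t-s)}M_s\,ds .
\]
As $\omega^N_z\ge0$, the integral is at most $\sup_{s\le t}|M_s|$ in absolute value. Comparison with \eqref{eq:heat} gives
\begin{align*}
\varepsilon^N_z&\coloneqq\sup_{t\le T}|\langle\pi^N_t-\rho_t,h_z\rangle|\\
&\le2\sup_{t\le T}|M_t|+|\langle\pi^N_0-\rho_0,h_z\rangle|
+\|\rho_0\|_{L^2(\T)}\sup_{t\le T}\big|e^{-\omega^N_zt}-e^{-\omega_zt}\big| .
\end{align*}
Each of the three terms tends to zero in probability: the first by \eqref{eq:noise}, the second because $(\mu_N)$ is associated to $\rho_0$, and the third because $\omega^N_z\to\omega_z$. The last two terms also have second moments bounded uniformly in $N$ and $z$, by \eqref{eq:initial} and the inequality $\langle\pi^N_0,h_z\rangle^2\le\frac2N\sum_x\eta_x(0)^2$. Using \eqref{eq:noise} once more, we conclude that
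\begin{equation}\label{eq:mode}
\varepsilon^N_z\to0\ \text{ in probability}
\qquad\text{and}\qquad
\E_N\big[(\varepsilon^N_z)^2\big]\le C\gamma_z .
\end{equation}

\subsection{Summation over the modes}

We have $\sup_{t\le T}\|\pi^N_t-\rho_t\|_{-m}^2\le\sum_z\gamma_z^{-m}(\varepsilon^N_z)^2$. For fixed $n$, the part of this sum with $|z|\le n$ tends to zero in probability by \eqref{eq:mode}. Markov's inequality, applied to the remaining part, gives
\[
\limsup_{N\to\infty}\mathbb P_N\Big(\sup_{t\le T}\|\pi^N_t-\rho_t\|_{-m}>\delta\Big)
\le\frac{C}{\delta^2}\sum_{|z|>n}\gamma_z^{1-m}.
\]
The series converges when $m>3/2$, so letting $n\to\infty$ proves \eqref{eq:sobolev}.

If $G\in C^2(\T)$, its Fourier series converges uniformly and $\gamma_z\langle G,h_z\rangle=\langle G-G'',h_z\rangle$. Consequently
\[
|\langle\pi^N_t-\rho_t,G\rangle|\le\|\pi^N_t-\rho_t\|_{-2}\,\|G-G''\|_{L^2(\T)},
\]
and \eqref{eq:test} follows from \eqref{eq:sobolev} with $m=2$. \qed

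\begin{remark}
The introduction of~\cite{FGHS} anticipates a version of the theorem on $\T_N^d$, with $L$ the sum of the operators $L_{x,y}$ over nearest-neighbor bonds. The proof above covers this case under the corresponding assumptions. Lemma~\ref{lem:moment} depends on the lattice only through the number of sites, so its bound becomes $CN^{3d/2}$. With the product Fourier basis and $\gamma_z=1+4\pi^2|z|^2$, the right-hand side of \eqref{eq:noise} becomes $CN^2\cdot\gamma_zN^{-2d-2}\cdot N^{3d/2}=C\gamma_zN^{-d/2}$. The remaining steps are unchanged and give \eqref{eq:sobolev} for $m>1+d/2$.
\end{remark}

\appendix
\section{Two consequences of the martingale property}\label{sec:appendix}

\subsection{Kolmogorov's equation}
Fix $N$, and let $Y_t$ be the vector obtained by evaluating a basis of $\cP_2$ at $\eta(t)$. By Lemma~\ref{lem:algebra} and Assumption~\ref{ass:degree}, $Y_t=Y_0+\int_0^tKY_s\,ds+R_t$ for a constant matrix $K$ and a martingale $R$ with $R_0=0$. Therefore, path by path,
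\[
Y_t=e^{tK}Y_0+R_t+\int_0^tKe^{(t-s)K}R_s\,ds .
\]
Here $Y_0$ is integrable by \eqref{eq:initial}, and $\E_N|R_s|\le\E_N|R_t|<\infty$ for $s\le t$. It follows that $\E_N|Y_t|$ is locally bounded in $t$ and, by Fubini's theorem, that $\E_N[Y_t]=e^{tK}\E_N[Y_0]$. Differentiating gives \eqref{eq:forward}.

\subsection{Condition (A5) for polynomials}
Let $F\in\cP_2$, and write $\E_\nu$ for the expectation of the process started from $\nu$. The martingale property of $M_F$, the Cauchy--Schwarz inequality and the invariance of $\nu$ give
\[
\int_0^t\E_\nu\big[F(\eta(0))\,LF(\eta(s))\big]\,ds
=\E_\nu\big[F(\eta(0))F(\eta(t))\big]-E_\nu[F^2]\le0 .
\]
The variables $F(\eta(0))\,LF(\eta(s))$ are right-continuous in $s$. They are also bounded in $L^2$, since $\nu$ is invariant and has moments of all orders. Dividing by $t$ and letting $t\downarrow0$, we obtain $E_\nu[F\,LF]\le0$.

\end{document}
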